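\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\def\findemo{\hfill \rule{6pt}{6pt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dz}{\operatorname{Dz}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ejem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{On the best modulus of convexity of a convex envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grelier and Raja proved that the convex envelope of an $\varepsilon$-uniformly convex function is $t\varepsilon$-uniformly convex for every $t>1$. We study the best factor $c(t)$ relating the two moduli. We prove that $c(t)\geq\max\{t-1,t^2-3\}$, with equality for $1<t<2$ and for $t=3$, and that the lower and upper limits of $t^2-c(t)$ at infinity are exactly $2/3$ and $8/9$. For general pseudometrics the envelope theorem turns out to be false, and we replace it by a construction with no loss in $\varepsilon$. As an application, we obtain an exact formula for the distance from a uniformly continuous function to the differences of convex Lipschitz functions.
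\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is a nonzero real Banach space. Functions take values in $(-\infty,+\infty]$, and $\dom(f)$ is the set where $f$ is finite. The lower semicontinuous convex envelope of $f$ is denoted by $\breve f$. When it is proper, it is the supremum of the continuous affine minorants of $f$. For $x,y\in\dom(f)$ and $\varepsilon>0$ we write
$$\Delta_f(x,y)=\frac{f(x)+f(y)}{2}-f\left(\frac{x+y}{2}\right),$$
$$\delta_f(\varepsilon)=\inf\{\Delta_f(x,y): x,y\in\dom(f),\ \|x-y\|\geq\varepsilon\}.$$

\begin{defi}[\cite{GR}]
A function $f$ is $\varepsilon$-uniformly convex if $\delta_f(\varepsilon)>0$. If this holds with a pseudometric $d(x,y)$ in place of $\|x-y\|$, then $f$ is $\varepsilon$-uniformly convex with respect to $d$.
\end{defi}

Functions with this property for all $\varepsilon>0$ go back to Levitin and Polyak \cite{LePo}, and their theory can be found in \cite[Section 3.5]{Za}. For a single $\varepsilon$, neither the function nor its domain needs to be convex. The central result of Grelier and Raja \cite[Theorem 1.3]{GR} says that $\breve f$, if proper, is nevertheless $t\varepsilon$-uniformly convex for every $t>1$. By homogeneity, the best factor in an inequality $\delta_{\breve f}(t\varepsilon)\geq c(t)\,\delta_f(\varepsilon)$ is
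$$c(t)=\inf\{\delta_{\breve f}(2t):\ \delta_f(2)\geq 1,\ \breve f\mbox{ proper}\},$$
where the space $X$ is also allowed to vary. The proof in \cite{GR} gives $c(3)\geq1$ and, if one follows the constants, $c(t)\geq(t-1)/20$ for $1<t<3$. We know of no later improvement. Our main result is the following.

\begin{theo}\label{main}
Let $f$ be $\varepsilon$-uniformly convex with $\breve f$ proper, and let $t>1$. Then
$$\delta_{\breve f}(t\varepsilon)\geq\max\{t-1,\ t^2-3\}\,\delta_f(\varepsilon).$$
If $\dom(f)$ is convex, then
$$\delta_{\breve f}(t\varepsilon)\geq\max\{2t-2,\ 4t-6,\ t^2-3\}\,\delta_f(\varepsilon).$$
The first factor is the best possible for $1<t<2$ and for $t=3$, and the second one for $1<t\leq3$. No factor larger than $t^2$ is possible for any $t$.
\end{theo}

Thus the defect $t^2-c(t)$ lies in $[0,3]$, and the bound $3$ is attained. One might expect the defect to converge as $t$ grows. It does not.

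\begin{theo}\label{main-defect}
We have
$$\liminf_{t\to\infty}\,(t^2-c(t))=\frac23\qquad\mbox{and}\qquad\limsup_{t\to\infty}\,(t^2-c(t))=\frac89.$$
\end{theo}

These numbers come from the Takagi function, whose role in approximate convexity was found by H\'azy and P\'ales \cite{HP} and Boros \cite{Bo}. We have not obtained a closed formula for $c(t)$ at the remaining values $t\geq2$, $t\neq3$.

Theorem \ref{main} also gives the best constant in the coercivity result \cite[Theorem 1.2]{GR}, where the next limit is shown to be positive.

\begin{coro}\label{main-coercive}
If $f$ is $\varepsilon$-uniformly convex and $\breve f$ is proper, then
$$\liminf_{\|x\|\to\infty}\frac{\breve f(x)}{\|x\|^2}\geq\frac{4\,\delta_f(\varepsilon)}{\varepsilon^2}.$$
Equality holds for $f(x)=x^2$ on $\R$.
\end{coro}

For bounded domains, the envelope theorem is stated in \cite[Theorem 3.4]{GR} with respect to any uniformly continuous pseudometric. In that generality it fails, even if $\varepsilon$ is multiplied by a large constant (Example \ref{ex-pseudo}). Its main use, the construction of convex functions from the dentability index, can be recovered in a sharp form.

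Let $C\subset X$ be a nonempty bounded closed convex set and let $d$ be a uniformly continuous pseudometric on $C$. For a closed convex set $D\subset C$, let $[D]'_\varepsilon$ be the closed convex set obtained by removing from $D$ all the slices $D\cap H$, with $H$ an open halfspace, of $d$-diameter at most $\varepsilon$. We write $\Dz(d,\varepsilon)<\omega$ if finitely many iterations of this operation, starting at $C$, lead to the empty set.

\begin{theo}\label{main-pseudo}
For $C$ and $d$ as above, the following numbers are equal:
\begin{itemize}
\item[$(a)$] $\inf\{\varepsilon>0:\Dz(d,\varepsilon)<\omega\}$;
\item[$(b)$] the infimum of those $\varepsilon>0$ for which some convex Lipschitz function on $C$ is $\varepsilon$-uniformly convex with respect to $d$.
\end{itemize}
\end{theo}

This removes the factor $2$ from \cite[Theorem 4.5]{GR}. When $d$ is given by the norm, the equality is implicit in \cite[Remark 6.4]{GR}, where it is indicated without a detailed proof. In that case $(b)$ is also the threshold for separated dyadic trees, by \cite[Theorem 1.5]{GR}.

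Approximation by differences of convex functions was related to super-reflexivity by Cepedello-Boiso \cite{Ce}, and to dentability in \cite{Ra,GL}. In the notation of the next theorem, \cite[Theorem 5.7]{GR} places the distance between $\varepsilon_1/2$ and $2\varepsilon_1$. The lower estimate is always the exact value.

\begin{theo}\label{main-dc}
Let $f:C\to\R$ be uniformly continuous, let $d(x,y)=|f(x)-f(y)|$ and put $\varepsilon_1=\inf\{\varepsilon>0:\Dz(d,\varepsilon)<\omega\}$. Then the uniform distance from $f$ to the set of differences of convex Lipschitz functions on $C$ equals $\varepsilon_1/2$.
\end{theo}

The paper is arranged as follows. The second section collects elementary facts on the real line and the examples. Theorem \ref{main} and Corollary \ref{main-coercive} are proved in the third section, and Theorem \ref{main-defect} in the fourth. The last section, which is independent of those two, contains the proofs of Theorems \ref{main-pseudo} and \ref{main-dc}. Statements of \cite{GR} are numbered as in its arXiv version.

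\section{Elementary facts and examples}

It is convenient to normalize $\varepsilon=2$ and $\delta=1$. A function $F:\R\to[0,+\infty]$ will be called {\it admissible} if
\begin{equation}\label{adm}
F(x)\leq\frac{F(x-h)+F(x+h)}{2}-1\qquad(x\in\R,\ h\geq1).
\end{equation}

\begin{prop}\label{basics}
Let $F$ be admissible, $R>0$ and $A=(F(0)+F(R))/2$.
\begin{enumerate}
\item The function $x\mapsto(F(x)+F(R-x))/2$ is admissible.
\item If $\overline F$ is the lower semicontinuous envelope of $F$ and $\lambda>1$, then $x\mapsto\overline F(\lambda x)$ is admissible.
\item If $n\leq R$ is a positive integer and $F(kR/n)$ is finite for $k=0,\dots,n$, then $A\geq\lfloor n^2/4\rfloor$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} The first statement is clear. The second holds because (\ref{adm}) passes to $\overline F$ for $h>1$. For the third we may assume $F(0)=F(R)=A$, by the first. The sequence $F(kR/n)+k(n-k)$ is convex by (\ref{adm}), so it is bounded by $A$. Take $k=\lfloor n/2\rfloor$.\findemo\\

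Suppose that we want a lower bound for $A$ which is continuous in $R$, on an open range of values of $R$. Letting $\lambda\to1$ above, we may then assume that $F$ is lower semicontinuous and that $F(x)=F(R-x)$. We call such an $F$ {\it regular}.

\begin{ejem}\label{ex-three}
For $1<t<2$ we have $c(t)\leq t-1$.
\end{ejem}

\noindent{\bf Proof.} Take $t<s<2$, and let $F(0)=F(s)=0$, $F(2s)=2$ and $F=+\infty$ elsewhere. The only pair in the domain at distance at least $2$ is $\{0,2s\}$, so $F$ is admissible. We have $\Delta_{\breve F}(0,2t)=(2t-s)/s$, which tends to $t-1$ as $s\to2$.\findemo

\begin{ejem}\label{ex-step}
There is an admissible $F$ with convex domain such that $\delta_{\breve F}(2t)\leq\max\{2t-2,4t-6\}$ for $1\leq t\leq3$.
\end{ejem}

\noindent{\bf Proof.} Let $F$ take the values $6,2,0,0,2,6$ on the intervals $[k,k+1)$, $k=0,\dots,5$, and $+\infty$ elsewhere. Suppose that $h\geq1$ and $x\pm h\in[0,6)$. Then $x\in[1,5)$. If $x\in[2,4)$, one of the values $F(x\pm h)$ is at least $2$. Otherwise one of them is $6$. Thus (\ref{adm}) holds. Now $\breve F(3)=0$, and $\breve F$ is at most $0$, $2$, $6$ at the points $3\pm1$, $3\pm2$, $3\pm3$, respectively. Convexity gives the bound for $\Delta_{\breve F}(3-t,3+t)$.\findemo

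\begin{ejem}\label{ex-pseudo}
For every $K>1$ there are a Lipschitz pseudometric $d$ on $[-1,1]$, of diameter $K$, and a Lipschitz function $f$ on $[-1,1]$ which is $1$-uniformly convex with respect to $d$ and whose convex envelope is constant.
\end{ejem}

\noindent{\bf Proof.} Put $g(x)=\max\{|x|,9^{-K}\}$, $d(x,y)=|\log_9g(x)-\log_9g(y)|$ and $f=1/g$. If $d(x,y)\geq1$, we may assume $|y|\geq9g(x)$. Then $|x+y|/2\geq4g(x)$, and so $\Delta_f(x,y)\geq f(x)/4\geq1/4$. Since $f\geq1=f(\pm1)$, we have $\breve f=1$ on $[-1,1]$.\findemo\\

The obstruction is that taking convex hulls may increase the $d$-diameter, a possibility which is overlooked in \cite[Lemma 3.3]{GR}. This cannot happen for the norm.

\section{Convexifying with the best modulus}

We begin by showing that two distant points force a whole interval into the domain.

\begin{lema}\label{fill}
Let $F$ be admissible and lower semicontinuous, and let $z-y\geq2\sqrt7$. Then $F\leq\max\{F(y),F(z)\}$ on $[y+1,z-1]$.
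\end{lema}

\noindent{\bf Proof.} We may assume $y=0$ and $z=R$. Let $D$ be the smallest set containing $0$, $R$ and the midpoint of any two of its points at distance at least $2$. The inequality holds on $D$, so it is enough to show that $[1,R-1]\subset\overline D$.

The set $D$ is invariant under $x\mapsto R-x$, and $x/2\in D$ whenever $x\in D$ and $x\geq2$. Note that $2/R<0.38$. By halving and reflecting, $D$ contains $R$ times each of the numbers
$$\tfrac12,\ \tfrac14,\ \tfrac34,\ \tfrac38,\ \tfrac58,\ \tfrac5{16},\ \tfrac{11}{16}.$$
Hence it contains $15R/32$, the midpoint of $R/4$ and $11R/16$. From this point we obtain $15R/64$, $49R/64$, $49R/128$ and finally $\alpha=49R/256$. We have $1\leq\alpha\leq R/5$.

Suppose that a nonempty interval $(a,b)\subset[\alpha,R-\alpha]$ misses $D$. As $R/2$ and $(R-\alpha)/2$ belong to $D$, by symmetry there are two cases. If $b\leq(R-\alpha)/2$, then $(2a,2b)$ misses $D$. If $(a,b)\subset[(R-\alpha)/2,R/2]$, then $(2a-\alpha,2b-\alpha)$ misses $D$, since its points are at distance at least $R-3\alpha\geq2$ from $\alpha$. Either way we get an interval of double length which lies in $[\alpha,R-\alpha]$ and misses $D$. This cannot go on forever, so $D$ is dense in $[\alpha,R-\alpha]$. Repeated halving gives density in $[1,\alpha]$, and symmetry finishes the proof.\findemo\\

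The next estimate is the core of Theorem \ref{main}.

\begin{prop}\label{line}
Let $F$ be admissible, $R=2r\geq0$ and $A=(F(0)+F(R))/2$. Then $A\geq\max\{0,r-1,r^2-3\}$. If $F$ is finite on $[0,R]$, then $A\geq\max\{0,2r-2,4r-6,r^2-3\}$.
\end{prop}

\noindent{\bf Proof.} Assume $A<\infty$. If $R\geq2$, then $F(R/2)$ is finite, and if $R\geq4$, so are $F(R/4)$ and $F(3R/4)$. Proposition \ref{basics} gives $A\geq1$ and $A\geq4$, respectively. This proves the first assertion for $r\leq\sqrt7$.

Let $r>\sqrt7$. We have to show that $A\geq r^2-3$, and we may assume that $F$ is regular. By Lemma \ref{fill}, the Borel function $G=A-F$ satisfies $0\leq G\leq A$ on $[1,R-1]$. If $R<6$, Proposition \ref{basics} with $n=5$ gives $A\geq6$, which suffices. So let $R\geq6$. Since $G(0)=G(R)=0$, (\ref{adm}) yields
\begin{equation}\label{three}
G(x)\geq1+\frac12\begin{cases}G(2x),&1\leq x<2,\\ G(x-1)+G(x+1),&2\leq x\leq R-2,\\ G(2x-R),&R-2<x\leq R-1.\end{cases}
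\end{equation}
We integrate these inequalities against a weight. Define $v$ as $0$ on $(-\infty,1)$, as $1$ on $[1,2)$, as $2$ on $[2,3)$ and as $\lfloor x\rfloor+1/2$ for $x\geq3$. Put $v_0=v\one_{[2,\infty)}$. Checking the intervals $[1,2)$, $[2,3)$, $[3,4)$ and $[4,\infty)$, we find
\begin{equation}\label{balance}
v(x)=\tfrac12v_0(x-1)+\tfrac12v_0(x+1)+\tfrac14\one_{[2,4)}(x)\qquad(x\geq1).
\end{equation}
Let $w(x)=v(\min\{x,R-x\})$ and $w_0(x)=v_0(\min\{x,R-x\})$. Multiplying (\ref{three}) by $w$ and integrating over $[1,R-1]$, we get $\int w\leq\int\nu G$, where
$$\nu(x)=w(x)-\tfrac12w_0(x-1)-\tfrac12w_0(x+1)-\tfrac14\one_{[2,4]}(x)-\tfrac14\one_{[R-4,R-2]}(x).$$
Note that $\int\nu=\int w-\int w_0-1=1$.

We claim that $\nu\geq0$ almost everywhere. By symmetry it is enough to consider $1<x<r$. There, (\ref{balance}) and $w_0\leq v_0$ give
$$\nu(x)\geq\tfrac12\big(v_0(x+1)-w_0(x+1)\big)-\tfrac14\one_{[R-4,R-2]}(x)$$
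almost everywhere. This settles the case $x<R-4$. If $x>R-4$, then $x+1>3$ and $R-x-1<3$, so $v_0(x+1)-w_0(x+1)\geq7/2-2$. The claim follows, and therefore
$$A\geq\int\nu G\geq\int w=6+2\int_3^r\left(\lfloor x\rfloor+\tfrac12\right)dx\geq6+2\int_3^rx\,dx=r^2-3.$$

The second assertion needs a further argument only for $1\leq r<3$. In that range, Proposition \ref{basics} with $n=\lfloor R\rfloor=2,3,4,5$ gives $A\geq1,2,4,6$. These are the values of the claimed nondecreasing bound at $(n+1)/2$.\findemo\\

Convex lower bounds on lines pass to the envelope without loss.

\begin{lema}\label{transfer}
Let $\varphi:[0,\infty)\to\R$ be continuous, convex and nondecreasing. Assume that $F(0)+F(2r)\geq2\varphi(r)$ for every $r\geq0$ and every admissible $F$. If $\delta_f(2)\geq1$ and $\breve f$ is proper, then $\delta_{\breve f}(2t)\geq\varphi(t)$ for all $t>0$. If $\dom(f)$ is convex, the assumption is needed only for $F$ finite on $[0,2r]$.
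\end{lema}

\noindent{\bf Proof.} Let $\ell\leq f$ be continuous and affine. The restriction of $f-\ell$ to a line, parametrized by arc length, is admissible. Hence
$$(f-\ell)(x)+(f-\ell)(y)\geq2\varphi(\|x-y\|/2)\qquad(x,y\in X).$$
The right-hand side is continuous and convex in each variable. So we may replace $f$ by $\breve f$, first at $x$ and then at $y$. For $x,y\in\dom(\breve f)$ with $\|x-y\|\geq2t$ this gives
$$\frac{\breve f(x)+\breve f(y)}{2}-\ell\left(\frac{x+y}{2}\right)\geq\varphi(t).$$
Taking the supremum of $\ell(\frac{x+y}2)$ over all such $\ell$ ends the proof.\findemo\\

\noindent{\bf Proof of Theorem \ref{main}.} After rescaling, both inequalities follow from Proposition \ref{line} and Lemma \ref{transfer}. Optimality follows from Examples \ref{ex-three} and \ref{ex-step}, and the last assertion from $F(x)=x^2$.\findemo

\begin{rema}
The same proof works for any continuous seminorm in place of the norm, with no boundedness assumption on the domain.
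\end{rema}

\noindent{\bf Proof of Corollary \ref{main-coercive}.} Let $\Lambda$ be the lower limit. We have $\Lambda\geq0$ because $\breve f$ has a continuous affine minorant. Fix $x_0\in\dom(\breve f)$ and a real number $0<\delta\leq\delta_f(\varepsilon)$. By Theorem \ref{main}, for $\|x\|$ large,
$$\breve f(x)\geq2\breve f\left(\frac{x+x_0}{2}\right)-\breve f(x_0)+2\delta\left(\frac{\|x-x_0\|^2}{\varepsilon^2}-3\right).$$
Dividing by $\|x\|^2$ we get $\Lambda\geq\Lambda/2+2\delta/\varepsilon^2$, that is, $\Lambda\geq4\delta/\varepsilon^2$.\findemo

\section{Measuring the defect at large distances}

Write $\langle x\rangle=\dist(x,\Z)$ and
$$\tau(x)=\sum_{n\geq0}2^{-n}\langle2^nx\rangle,\qquad q(x)=\langle x\rangle(1-\langle x\rangle),\qquad T=2\tau+q.$$
The Takagi function $\tau$ and the function $q$ are continuous, even, $1$-periodic and subadditive. They satisfy
$$\tau(x)=\langle x\rangle+\tau(2x)/2,\qquad q(x)=\langle x\rangle^2+q(2x)/2.$$
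The function $x^2+q(x)$ is convex, being the piecewise affine interpolant of $x^2$ at the integers. We use two known facts, both discussed in the survey \cite{AK}. The first is $\max\tau=\tau(1/3)=2/3$, due to Kahane. The second is Boros' inequality \cite{Bo}:
$$\tau(x)\leq\frac{\tau(x-\theta)+\tau(x+\theta)}{2}+\theta\qquad(x\in\R,\ \theta\geq0).$$

If $F(x)=x^2+L(x)+\ell(x)$ with $\ell$ affine, then (\ref{adm}) is equivalent to
\begin{equation}\label{L}
L(x)\leq\frac{L(x-h)+L(x+h)}{2}+h^2-1\qquad(x\in\R,\ h\geq1).
\end{equation}
We call any such $L$ a {\it remainder} of $F$. The function $T$ satisfies (\ref{L}). Indeed, with $\theta=h-1$, periodicity and the facts above bound $T(x)-(T(x-h)+T(x+h))/2$ by $2\theta+\theta^2=h^2-1$.

\begin{prop}\label{upper}
As $t\to\infty$, uniformly for $S\in[2t,2t+1)$,
$$t^2-c(t)\geq\tau(S)+\frac{q(t)+q(t-S)-q(2t-S)}{2}-o(1).$$
\end{prop}

\noindent{\bf Proof.} Fix $0<\eta<1$. Convolving $T$ with a smooth probability density, we obtain a $1$-periodic function $T_\eta\geq0$ which satisfies (\ref{L}), has some Lipschitz constant $\Lambda$, and has $|T_\eta-T|\leq\eta$. On $[0,S]$ define
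$$L(x)=(1-\eta)\left[\left(1-\frac xS\right)T_\eta(x)+\frac xS\,T_\eta(x-S)\right].$$
Let $W(x)=T_\eta(x-S)-T_\eta(x)$. If $h\geq1$ and $x\pm h\in[0,S]$, then
$$L(x)-\frac{L(x-h)+L(x+h)}{2}\leq(1-\eta)\left[h^2-1+\frac h{2S}|W(x+h)-W(x-h)|\right].$$
By periodicity, $|W(x+h)-W(x-h)|\leq4\Lambda(h-1)$. Thus the right-hand side is at most $h^2-1$ when $S\geq2\Lambda/\eta$. Hence the function $F$ equal to $x^2+L(x)$ on $[0,S]$, and to $+\infty$ elsewhere, is admissible.

Since $0\leq T\leq2$, the function $L$ differs by at most $3\eta$ from $(1-x/S)T(x)+(x/S)T(x-S)$. Put $\gamma=3\eta+5/S$. Then $L\leq\gamma$ at $0$, $S-1$ and $S$, which gives
$$\breve F(0)\leq\gamma,\qquad\breve F(2t)\leq4t^2+q(2t-S)+\gamma.$$
For $|x-t|\leq2$, the subadditivity of $\tau$ gives $F(x)\geq H(x)-\gamma$, where
$$H(x)=x^2+\frac{q(x)+q(x-S)}{2}+\tau(S).$$
This function is convex. Let $\ell$ be a supporting line of $H$ at $t$. Then $\ell(t)\leq t^2+1$, and the slope of $\ell$ is within $1$ of $2t$. So $\ell(x)\leq x^2\leq F(x)$ for $|x-t|\geq2$. Therefore $\ell-\gamma\leq F$ everywhere, and $\breve F(t)\geq H(t)-\gamma$. We obtain
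$$c(t)\leq\Delta_{\breve F}(0,2t)\leq2t^2+\frac{q(2t-S)}{2}-H(t)+2\gamma.$$
As $\eta$ was arbitrary, the statement follows.\findemo\\

We turn to the opposite estimates. By (\ref{L}) with $h=1$, a remainder is convex along any progression of step $1$ on which it is finite. Moreover, if $F$ is admissible and lower semicontinuous, then
\begin{equation}\label{six}
z-y\geq6,\quad L(y)\leq0,\quad L(z)\leq0\quad\Longrightarrow\quad L\leq6\ \mbox{ on }[y+1,z-1].
\end{equation}
Indeed, the supremum $M$ of $\max\{L,0\}$ on that interval is finite by Lemma \ref{fill}. Taking $h=x-y$ in (\ref{L}), we get $L\leq3+M/2$ on $[y+1,y+2]$, and likewise on $[z-2,z-1]$. Convexity along progressions extends this bound to the whole interval, so $M\leq6$.

The next lemma adapts the doubling argument of \cite{HP} to steps of length at least $1$.

\begin{lema}\label{end}
For every $\eta>0$ there are positive integers $J<N$ with the following property. Let $L$ be a remainder of a lower semicontinuous admissible function, with $L\leq6$ on $[3,N]$. Let $u\leq0<u'\leq u+1$, and let $y,y'\in[-2,2]$ be congruent to $u,u'$ modulo $1$, with $L(y),L(y')\in[0,\infty)$. Let $\chi$ be the affine function with $\chi(u)=u^2+L(y)$ and $\chi(u')=u'^2+L(y')$. Then, for $s\in[0,1]$ and $x_s=(1-s)u+su'$,
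$$L(x_s+J)+x_s^2\leq\chi(x_s)+2\tau(s)+\eta.$$
\end{lema}

\noindent{\bf Proof.} Take $p\in{\mathbb N}$ with $6\cdot2^{-p}\leq\eta/2$, and put $J=p+4$. For integers $j$ with $|j-J|\leq p$, all the points $x_s+j$ lie in $[3,2p+5]$. By Lemma \ref{fill}, $L$ is finite at the points of $y+\Z$ in $[y,N-1]$. It is convex along them, and at most $6$ at the last one. The same applies to $y'$. So, if $N$ is large in terms of $p$ and $\eta$,
$$L(u+j)\leq L(y)+\eta/2,\qquad L(u'+j)\leq L(y')+\eta/2\qquad(|j-J|\leq p).$$
Put $e(s)=\chi(x_s)-x_s^2+2\tau(s)\geq0$ and, for $0\leq i\leq p$,
$$M_i=\sup\{L(x_s+j)-e(s):\ s\in[0,1],\ j\in\Z,\ |j-J|\leq i\}.$$
Then $M_p\leq6$. Let $|j-J|\leq i<p$, $s\leq1/2$ and $\theta=x_s-u\leq s$. Apply (\ref{L}) at $x_s+j$ with $h=1+\theta$. The two outer points are $u+j-1$ and $x_{2s}+j+1$, so
$$L(x_s+j)\leq\frac{e(0)+e(2s)}{2}+2\theta+\theta^2+\frac{M_{i+1}}2+\frac\eta4.$$
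The first three terms add up to $\chi(x_s)-x_s^2+\tau(2s)+2\theta$, which is at most $e(s)$. The case $s\geq1/2$ is symmetric. Thus $M_i\leq M_{i+1}/2+\eta/4$, and $M_0\leq6\cdot2^{-p}+\eta/2\leq\eta$.\findemo

\begin{prop}\label{lower1}
For every $\eta>0$ and all large $t$, $c(t)\geq t^2-8/9-\eta$.
\end{prop}

\noindent{\bf Proof.} We first show that there is $r_0$ such that
\begin{equation}\label{eight}
A=\frac{F(0)+F(2r)}{2}\geq r^2-\frac89-\eta
\end{equation}
for all admissible $F$ and $r>r_0$. We may assume that $F$ is regular and $A<\infty$. Put $R=2r$ and $L(x)=F(x)-A+x(R-x)$. This remainder vanishes at $0$ and $R$, so $L\leq6$ on $[1,R-1]$ by (\ref{six}). Lemma \ref{end}, with $u=y=y'=0$ and $u'=1$, gives $L(x+J)\leq T(x)+\eta$ on $[0,1]$.

Take $x\in[0,1]$ congruent to $R$, and let $z$ be a point of $R+\Z$ nearest to $r$, so that $|z-r|=\langle r\rangle$. Convexity along $R+\Z$ between $x+J$ and $R$ gives $L(z)\leq T(R)/2+\eta$ when $R$ is large. As $F(z)\geq0$,
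$$A\geq r^2-\langle r\rangle^2-T(2r)/2-\eta=r^2-q(r)-\tau(2r)-\eta.$$
Let $\theta=\langle r\rangle$. If $\theta\leq1/3$, then $q(r)+\tau(2r)\leq2/9+2/3=8/9$. If $\theta\geq1/3$, then $\tau(2r)\leq1-2\theta+1/3$, so $q(r)+\tau(2r)\leq4/3-\theta-\theta^2\leq8/9$. This proves (\ref{eight}).

Now let $t\geq r_0+2$ and $\varphi(r)=2tr-t^2-8/9-\eta$. For $r>r_0$ we have $A\geq\varphi(r)$ by (\ref{eight}). For $r\leq r_0$ we have $A\geq r^2-3\geq\varphi(r)$ by Proposition \ref{line}. Lemma \ref{transfer} gives $c(t)\geq\varphi(t)$.\findemo

\begin{prop}\label{lower2}
For every $\eta>0$, every large integer $n$ and every $t>n$, $c(t)\geq n^2-2/3-\eta$.
\end{prop}

\noindent{\bf Proof.} We first reduce the problem to the line. Let $\delta_f(2)\geq1$, let $a,b\in\dom(\breve f)$ with $\|a-b\|>2n$, and let $\ell\leq f$ be continuous and affine. Take $x^*\in X^*$ with $\|x^*\|<1$ and $x^*(b-a)=2n$. The function
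$$s\mapsto\inf\{(f-\ell)(z):x^*(z-a)=s\}$$
satisfies the inequality in (\ref{adm}) for $h\geq\|x^*\|$. Hence its lower semicontinuous envelope $F$ is admissible. Also $\breve F(x^*(z-a))\leq(\breve f-\ell)(z)$ for all $z$, since the left-hand side is a lower semicontinuous convex minorant of $f-\ell$. As in Lemma \ref{transfer}, it is thus enough to prove
\begin{equation}\label{goal}
\frac{\breve F(0)+\breve F(2n)}{2}\geq n^2-\frac23-\eta.
\end{equation}

The function $F$ is lower semicontinuous, and superlinear by Corollary \ref{main-coercive}, so the convex hull of its epigraph is closed. Thus $(0,\breve F(0))$ lies on a chord of the graph of $F$ with abscissas $y_1\leq0\leq y_2$, where either $y_1=y_2=0$ or $y_1<0<y_2$. Since $\breve F$ coincides with that chord on $[y_1,y_2]$, (\ref{adm}) forces $y_2-y_1<2$. Choose $z_1\leq2n\leq z_2$ in the same way for $\breve F(2n)$. By the intermediate value theorem applied to the slope, there is an affine function $\ell_0$ such that $L(x)=F(x)-x^2-\ell_0(x)$ satisfies
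$$\min_iL(y_i)=\min_iL(z_i)=0.$$
By (\ref{six}), $L\leq6$ on $[3,2n-3]$.

Let $P(x)=\min\{L(y_i):x-y_i\in\Z\}$, with $\min\emptyset=+\infty$. The convex envelope $E$ of $x^2+P(x)$ is piecewise affine and satisfies $E(x+1)=E(x)+2x+1$. So the set where these two functions agree is discrete and $1$-periodic, and it contains the zeros of $P$. Take consecutive points $u\leq0<u'\leq u+1$ of that set, and let $\chi$ be the affine function equal to $E$ on $I=[u,u']$. Comparing with the chord over $y_1,y_2$, we get
$$\chi(0)\leq\breve F(0)-\ell_0(0).$$
By Lemma \ref{end},
$$L(J+x)+x^2\leq\chi(x)+\sigma(x)+\eta\qquad(x\in I),$$
where $0\leq\sigma\leq4/3$ and $\sigma$ vanishes at the endpoints of $I$. The same argument for $x\mapsto F(2n-x)$, followed by a change of sign of $x$, gives an interval $I_1\ni0$ and functions $\chi_1,\sigma_1$ of the same kind with
$$\chi_1(0)\leq\breve F(2n)-4n^2-\ell_0(2n),$$
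$$L(2n-J+x)+x^2\leq\chi_1(x)+\sigma_1(x)+\eta\qquad(x\in I_1).$$

Let $x$ be an endpoint of $I\cap I_1$. Then one of $\sigma(x),\sigma_1(x)$ is zero. Convexity along $x+\Z$ gives $2L(n+x)\leq L(J+x)+L(2n-J+x)$, and therefore
$$0\leq F(n+x)\leq n^2+2nx+\ell_0(n+x)+\frac{\chi(x)+\chi_1(x)}{2}+\frac23+\eta.$$
The last expression is affine in $x$, so it is also nonnegative at $0\in I\cap I_1$. Together with the bounds for $\chi(0)$ and $\chi_1(0)$, this gives (\ref{goal}).\findemo\\

\noindent{\bf Proof of Theorem \ref{main-defect}.} In Proposition \ref{upper}, take $S\in1/3+\Z$. Since $q$ is subadditive, the lower limit is at least $2/3$. Taking instead $t\in1/3+\Z$ and $S=2t$, we see that the upper limit is at least $\tau(2/3)+q(1/3)=8/9$. The reverse inequalities follow from Proposition \ref{lower2}, with $t=n+n^{-2}$, and from Proposition \ref{lower1}.\findemo

\section{Building convex functions for a pseudometric}

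Let $C$ and $d$ be as in Theorem \ref{main-pseudo}, and let $m>0$ bound the norm diameter of $C$. Take a nondecreasing $\varpi$ with $\varpi(0^+)=0$ and $d(x,y)\leq\varpi(\|x-y\|)$. The factor $2$ in \cite[Theorem 4.5]{GR} comes from Lancien's midpoint argument, which joins two slices. We avoid it by enlarging a single slice, a device familiar from the study of the Radon--Nikod\'ym property.

\begin{lema}\label{onestep}
Let $D\subset C$ be nonempty, closed and convex, and let $\varepsilon>0$ and $0<\eta<1$. There is a convex function $\phi:D\to[0,1]$ such that $\Delta_\phi(u,v)\geq\eta^2$ whenever $u,v\in D$, $d(u,v)>\varepsilon+2\varpi(\eta m)$ and $(u+v)/2\notin[D]'_\varepsilon$.
\end{lema}

\noindent{\bf Proof.} Let $\mathcal A$ be the family of continuous affine functions $a$ such that $a\leq1$ on $D$ and $D\cap\{a>0\}$ is empty or has $d$-diameter at most $\varepsilon+2\varpi(\eta m)$. Put $\phi=\sup_{a\in\mathcal A}\max\{a,0\}^2$.

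Let $x\in D\setminus[D]'_\varepsilon$. There is a continuous affine $b$ with $b(x)>0$ and $\sup_Db=1$ such that $D\cap\{b>0\}$ has $d$-diameter at most $\varepsilon$. Put $a=(1-\eta)b+\eta$. If $y\in D$ and $a(y)>0$, then $b((1-\eta)y+\eta z)>0$ for any $z\in D$ with $b(z)$ close enough to $1$. So $y$ is within $\eta m$ of $D\cap\{b>0\}$. It follows that $a\in\mathcal A$, and $\phi(x)\geq\eta^2$.

Now take $u,v$ as in the statement and $x=(u+v)/2$. If $a\in\mathcal A$ and $a(x)>0$, then one of $a(u),a(v)$ is nonpositive, so the other is at least $2a(x)$. Hence $\phi(u)+\phi(v)\geq4\phi(x)$, and $\Delta_\phi(u,v)\geq\phi(x)\geq\eta^2$.\findemo\\

We glue these functions using squared distances to the derived sets, an idea due to Lancien \cite{La} and used for maps in \cite{Ra,GL}.

\begin{prop}\label{glue}
If $\Dz(d,\varepsilon)<\omega$ and $\varepsilon'>\varepsilon$, there is a convex function $\Phi:X\to\R$, Lipschitz on bounded sets, whose restriction to $C$ is $\varepsilon'$-uniformly convex with respect to $d$.
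\end{prop}

\noindent{\bf Proof.} Let $D_0=C$ and $D_{k+1}=[D_k]'_\varepsilon$, and let $N$ be the first index with $D_N=\emptyset$. Choose $0<\eta<1$ with $\varepsilon+4\varpi(\eta m)<\varepsilon'$, and put $\theta=\eta m/N$ and $K=4/\theta$. For $0\leq k<N$, let $\phi_k$ be given by Lemma \ref{onestep} for $D_k$, and define on $X$ the convex Lipschitz functions
$$\rho_k(x)=\dist(x,D_k),\qquad\psi_k(x)=\inf_{u\in D_k}\big(\phi_k(u)+K\|x-u\|\big).$$
Put $\Phi=\sum_{k<N}(\rho_k^2+\psi_k)$.

Let $x,y\in C$ with $d(x,y)\geq\varepsilon'$, and let $z=(x+y)/2$. Take the largest $k<N$ with $\rho_k(z)\leq k\theta$, which exists since $\rho_0(z)=0$. Then no point of $D_{k+1}$ is within $(k+1)\theta$ of $z$. From $2\rho_k(z)\leq\rho_k(x)+\rho_k(y)$ we get
$$\Delta_{\rho_k^2}(x,y)\geq\tfrac12(\rho_k(x)-\rho_k(z))^2+\tfrac12(\rho_k(y)-\rho_k(z))^2.$$
Thus $\Delta_\Phi(x,y)\geq\theta^2/8$ unless both $\rho_k(x)$ and $\rho_k(y)$ are smaller than $(k+\frac12)\theta$.

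In the remaining case, let $0<\xi<1$ and take $u,v\in D_k$ attaining the infima $\psi_k(x),\psi_k(y)$ up to $\xi$. Since $\psi_k\leq1+K\rho_k$, we have
$$\|x-u\|\leq\rho_k(x)+2/K<(k+1)\theta\leq\eta m,$$
and the same bound holds for $\|y-v\|$. Therefore $(u+v)/2\notin D_{k+1}$ and $d(u,v)>\varepsilon+2\varpi(\eta m)$. By Lemma \ref{onestep},
$$\psi_k(z)\leq\phi_k\left(\frac{u+v}{2}\right)+K\,\frac{\|x-u\|+\|y-v\|}{2}\leq\frac{\psi_k(x)+\psi_k(y)}{2}+\xi-\eta^2.$$
Letting $\xi\to0$, we conclude that in all cases $\Delta_\Phi(x,y)\geq\min\{\eta^2,\theta^2/8\}$.\findemo\\

\noindent{\bf Proof of Theorem \ref{main-pseudo}.} Proposition \ref{glue} gives $(b)\leq(a)$. The converse is the argument of \cite[Theorem 4.5(1)]{GR}, which we recall. Let $\Phi$ be convex and Lipschitz on $C$, with $\Delta_\Phi(x,y)\geq\delta>0$ whenever $d(x,y)\geq\varepsilon$. The closed convex sets
$$C_k=\{x\in C:\Phi(x)\leq\sup\nolimits_C\Phi-k\delta\}$$
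are eventually empty. Any point of $C_k\setminus C_{k+1}$ lies in a slice of $C_k$ which misses $C_{k+1}$. Two points $u,v$ of such a slice satisfy $\Delta_\Phi(u,v)<\delta$, and hence $d(u,v)<\varepsilon$. By induction, the $k$-th derived set of $C$ is contained in $C_k$, so $\Dz(d,\varepsilon)<\omega$.\findemo\\

As in \cite{Ce,GR}, the approximation will come from adding a large convex function to $f$.\\

\noindent{\bf Proof of Theorem \ref{main-dc}.} Note that $f$ is bounded, being uniformly continuous on a bounded convex set. Let $\varepsilon>\varepsilon_1$. By Proposition \ref{glue}, after multiplying by a constant, there is a convex $\Phi$ on $X$, Lipschitz on bounded sets, such that
$$2\Delta_\Phi(x,y)\geq\sup\nolimits_Cf-\inf\nolimits_Cf$$
whenever $x,y\in C$ and $|f(x)-f(y)|\geq\varepsilon$. For $x\in C$, let $\ell_x\leq\Phi$ be continuous and affine with $\ell_x(x)=\Phi(x)$. These functions have uniformly bounded slopes, and $\Phi(y)-\ell_x(y)\geq2\Delta_\Phi(x,y)\geq0$. Considering separately the cases $|f(x)-f(y)|\geq\varepsilon$ and $|f(x)-f(y)|<\varepsilon$, we obtain
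$$f(x)+\ell_x(y)\leq f(y)+\Phi(y)+\varepsilon\qquad(x,y\in C).$$
So the convex Lipschitz function $\Psi=\sup_{x\in C}(f(x)+\ell_x)$ satisfies $f+\Phi\leq\Psi\leq f+\Phi+\varepsilon$ on $C$. Hence $\Psi-\Phi-\varepsilon/2$ is within $\varepsilon/2$ of $f$, and the distance is at most $\varepsilon_1/2$.

The reverse inequality is in \cite[Theorem 5.7]{GR}, and we include a short proof. Suppose that $|f-(g_1-g_2)|\leq\beta<\gamma$ on $C$, with $g_1,g_2$ convex and Lipschitz. Adding a constant to both, we may assume $g_1,g_2\geq0$. If $d(x,y)\geq2\gamma$, then $|g_i(x)-g_i(y)|\geq\gamma-\beta$ for some $i$. Since $\Delta_{g_i^2}(x,y)\geq(g_i(x)-g_i(y))^2/4$, the convex Lipschitz function $g_1^2+g_2^2$ is $2\gamma$-uniformly convex with respect to $d$. Theorem \ref{main-pseudo} gives $\varepsilon_1\leq2\gamma$, which completes the proof.\findemo

\end{document}
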